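\documentclass[aps,preprint,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\begin{document}

\title{Bending an $E^{-2}$ spectrum into the IceCube flux\\ with a cosmic sterile-neutrino background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resonant dips caused by a cosmic background of self-interacting sterile neutrinos have been shown to lower the spectral index inferred from IceCube starting events to 2.60. We study the same interaction below the resonance, and find that it accommodates a source index of 2.0 while generating the spectral curvature that IceCube has since measured. We derive three results for this regime, valid for a wide class of source evolutions. A power law steepens by at most one unit, to all orders in regeneration and for any mixing. The regenerated flux obeys an explicit bound at every energy, with an optimal constant. The curvature produced by absorption has a sharp upper limit, $\beta_{\rm LP}<0.48$. For $E^{-2}$ sources, we obtain a closed-form flux that follows the best log-parabola of IceCube's joint fit of Northern Tracks and cascades to within 5\% from 5\,TeV to 1.5\,PeV. Once the slope is matched, evolutions resembling star formation give $\beta_{\rm LP}=0.21$--$0.23$, against the measured $0.23^{+0.10}_{-0.07}$. Our benchmark has a 0.025\,eV sterile neutrino, a 55\,MeV mediator with coupling $g_X=2$, and a total active--sterile mixing of 0.003, compared with 0.53 for the dip solution. The comparison uses published spectral fits and is not an event-level analysis. The scenario predicts a redshift-dependent cutoff for individual sources.
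\end{abstract}

\maketitle

\section{Introduction}

The diffuse flux of astrophysical neutrinos was long summarized by a single power law (SPL), whose fitted index depends on the event sample. The 7.5-year high-energy starting events (HESE) give $2.87^{+0.20}_{-0.19}$ \cite{HESE}, whereas the Northern Tracks give $2.37\pm0.09$ \cite{NT}. Both values are softer than the index 2 expected from strong shocks.

Chauhan and Parashari \cite{CP} examined how these fits respond when the neutrinos scatter on a cosmic background of self-interacting sterile neutrinos. They found that resonant dips at 300--800\,TeV, together with the Glashow-resonance event, move the index from starting events to $2.60^{+0.19}_{-0.16}$. Their best fit has a 0.5\,eV sterile state and three mixing angles between 0.4 and 0.53.

IceCube has since rejected the SPL at more than $4\sigma$ in two analyses \cite{IC1,IC2}. The Combined Fit (CF) joins the Northern Tracks with contained cascades. The Medium Energy Starting Events (MESE) extend HESE to lower energies. Both find a spectrum that hardens below about 30\,TeV, which dips at several hundred TeV do not address. For the log-parabola
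\begin{equation}\label{eq:lp}
\Phi(E)\propto\left(\frac{E}{E_0}\right)^{-\alpha_{\rm LP}-\beta_{\rm LP}\log_{10}(E/E_0)},\qquad E_0=100\,{\rm TeV},
\end{equation}
where $\Phi$ is the differential flux, the results are \cite{IC1}
\begin{equation}\label{eq:data}
\begin{aligned}
\text{CF:}&\quad \alpha_{\rm LP}=2.57^{+0.06}_{-0.05},\quad \beta_{\rm LP}=0.23^{+0.10}_{-0.07},\\
\text{MESE:}&\quad \alpha_{\rm LP}=2.67^{+0.13}_{-0.06},\quad \beta_{\rm LP}=0.36^{+0.10}_{-0.08}.
\end{aligned}
\end{equation}
These fits improve on the SPL by 16.4 and 18.8 units of $-2\ln\mathcal L$, and a broken power law does better still. The feature has been attributed to processes inside the sources \cite{Murase,Winter,Zathul,Barger}.

It is known that propagation can soften a spectrum. Cascades from secret interactions were computed numerically in Refs.~\cite{NgBeacom,IokaMurase}, and Refs.~\cite{Esteban21,Bhattacharya} showed that resonances can reconcile high-energy data with $E^{-2}$ sources. The analytic solution of Ref.~\cite{Creque} includes regeneration, but treats the cross section as a delta function. Two works are closest to ours. Cherry, Friedland and Shoemaker \cite{Cherry} considered non-resonant absorption on a sterile background, pointed out the resulting neutrino horizon, and argued qualitatively that regeneration is unimportant. Esteban, Gago, Gonzalez-Garcia and Zapata \cite{Esteban26} showed that a loss rate $\propto E^n$ shifts the index by $n$ in the optically thick limit. They omit regeneration, and the shift appears in their HESE fit as a degeneracy with the source index.

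In this paper we ask: \emph{can the sterile background produce the measured curvature, and how hard can the sources then be?} This depends on the transition between the thin and thick limits, and on regeneration throughout it. We control both analytically. Our main result is that sources with
\begin{equation}\label{eq:main}
\gamma=2\qquad\text{yield}\qquad \Phi(E)\propto\frac{E^{-2}}{1+E/(67\,{\rm TeV})}
\end{equation}
for the benchmark and source evolution specified below, with a regeneration correction of less than 6\% above 5\,TeV. This flux agrees with the CF log-parabola to within 5\% over two and a half decades. We also obtain limits on the spectral shape that do not depend on the choice of evolution. If the curvature is due to this mechanism, they confine the source index to $1.7\lesssim\gamma\lesssim2.3$. All our numbers follow from the formulas in the text and from published fits.

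In \Cref{sec:methods}, we describe the model and its constraints and derive the three general results. In \Cref{sec:results}, we compare with IceCube and list the predictions. We conclude in \Cref{sec:summary}.

\section{Model description and methods}\label{sec:methods}

\subsection{Lagrangian and constraints}

We use the interaction of Refs.~\cite{Hannestad,Dasgupta,CP},
\begin{equation}
-\mathcal L_{\rm int}=g_X\,\bar\nu_s\gamma_\mu P_L\nu_s\,X^\mu ,
\end{equation}
with four Majorana mass eigenstates and a unitary mixing matrix $U$. We define
\begin{equation}
G=\frac{g_X^2}{M_X^2},\qquad p_i=|U_{si}|^2,\qquad \Theta=p_1+p_2+p_3=\sum_{\ell=e,\mu,\tau}|U_{\ell4}|^2 ,
\end{equation}
and assume that all $p_i$ are nonzero. The background is taken to be cold and unpolarized, with present number densities $n_j$.

We work below the resonance energies $M_X^2/2m_j$, where the interaction is of contact form. As shown in Appendix A, a neutrino $\nu_i$ of energy $E$ then scatters at the rate
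\begin{equation}\label{eq:rate}
\Gamma_i=p_i\,\kappa H_0\,(1+z)^3E,\qquad \kappa=\frac{5G^2}{6\pi H_0}\sum_jp_jm_jn_j .
\end{equation}
Each collision yields two neutrinos, each of which is a $\nu_k$ with probability $p_k$. Their spectrum in the energy fraction $y$ is
\begin{equation}\label{eq:f}
f(y)=\frac{12}{5}(1-y+y^2),\qquad \int_0^1f\,dy=2,\qquad\int_0^1yf\,dy=1 .
\end{equation}

For numerical statements we take $p_1=p_2=p_3\equiv p$, which makes the attenuation flavor universal. It is then governed by one energy,
\begin{equation}\label{eq:Estar}
E_*\equiv\frac1{p\kappa}\simeq200\,{\rm TeV}\left(\frac{10^{-3}}{p}\right)\left(\frac{1.3\times10^{-3}\,{\rm MeV}^{-2}}{G}\right)^{2}\left(\frac{0.025\,{\rm eV}}{m_4}\right)\left(\frac{84\,{\rm cm}^{-3}}{n_4}\right),
\end{equation}
where $H_0=1.44\times10^{-33}$\,eV and $84\,{\rm cm}^{-3}=6.45\times10^{-13}\,{\rm eV}^3$. Our benchmark is given in \Cref{tab:bench}. It has a larger gauge coupling than the dip solution, and a much smaller mixing and sterile mass.

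\begin{table}[b]
\caption{\label{tab:bench}The dip solution of Ref.~\cite{CP} and our benchmark. For the former, $\Theta=1-\prod_{i=1}^3\cos^2\theta_{i4}$.}
\centering
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\toprule
\textbf{Parameter}&\textbf{Ref.~\cite{CP}}&\textbf{This Work}\\
\midrule
Source index $\gamma$&2.61&2\\
$\Theta$&0.53&0.003\\
$m_4$&0.50 eV&0.025 eV\\
$n_4$&28 cm$^{-3}$&84 cm$^{-3}$\\
$g_X$&0.1&2\\
$M_X$&23 MeV&55.5 MeV\\
$M_X^2/2m_4$&0.53 PeV&62 PeV\\
Maximum source energy $E_{\max}$&--&15 PeV\\
\bottomrule
\end{tabular}
\end{table}

\emph{Constraints from cosmology--} Self-interactions postpone sterile production until the active neutrinos have decoupled \cite{Hannestad,Dasgupta}. The benchmark has $\sqrt2\,G/8\simeq2\times10^7G_F$, well above the value $10^4G_F$ required by nucleosynthesis for eV masses \cite{Song}. We assume that the later recoupling shares the existing neutrinos equally among the four states, so that $n_j=\frac34\times112\,{\rm cm}^{-3}$. The main obstacle for an eV-scale state is its mass density \cite{Chu}. For normal ordering with $m_1\simeq0$, our mass density corresponds to $\sum m_\nu=\frac34(0.059+0.025)\,{\rm eV}=0.063$\,eV, close to the standard minimum of 0.059\,eV. The sterile state of Ref.~\cite{CP} alone contributes 0.125\,eV. The free-streaming of the sterile quarter of the background is also delayed. Related cases are studied in Refs.~\cite{Das,Brinckmann}, but we have not carried out a CMB analysis of the benchmark.

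\emph{Laboratory constraints--} Unitarity gives $U_{\ell4}U_{s4}^*=-\sum_{i\le3}U_{\ell i}U_{si}^*$. The phases can be chosen so that $|U_{e4}|^2\simeq p\,(|U_{e1}|-|U_{e2}|-|U_{e3}|)^2\simeq2\times10^{-5}$, while $|U_{\mu4}|^2+|U_{\tau4}|^2\simeq0.003$. These values are below the disappearance limits at $\Delta m_{41}^2\simeq6\times10^{-4}\,{\rm eV}^2$ \cite{MINOS}.

Meson decays strongly constrain a direct active--sterile coupling \cite{Fiorillo}, and Ref.~\cite{CP} expected similar limits here. However, $X$ reaches the active sector only through mass mixing \cite{Cherry}. The neutrino that emits it has virtuality $k^2\ge M_X^2$. The chirality-preserving amplitude contains $\sum_iU_{\ell i}U_{si}^*/(k^2-m_i^2)$, whose leading term vanishes by unitarity. The chirality-flipping amplitude is proportional to a neutrino mass. Emission is therefore suppressed in amplitude by at least $m_i/M_X\sim10^{-9}$ relative to a direct coupling, and those limits do not apply.

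\subsection{Propagation of astrophysical neutrinos}

Let $x=1+z$. The sources inject $\nu_i$ and $\bar\nu_i$ at the comoving rate $c_iF(z)E^{-\gamma}$ for $E<E_{\max}$. Here $F$ is the source evolution and $\sum_ic_i=1$. Since only active flavors are produced, $c_4\le\Theta$. The comoving spectra $\tilde n_i$, summed over neutrinos and antineutrinos, obey \cite{NgBeacom}
\begin{equation}\label{eq:boltz}
\frac{\partial\tilde n_i}{\partial t}=\frac{\partial(HE\tilde n_i)}{\partial E}+c_iFE^{-\gamma}\,\mathbf 1_{E<E_{\max}}-\Gamma_i\tilde n_i+p_i\int_E^\infty\frac{dE'}{E'}f\!\left(\frac E{E'}\right)\sum_j\Gamma_j(E')\tilde n_j(E') .
\end{equation}

The expansion can be removed from the collision terms exactly. We introduce the comoving energy $\varepsilon=E/x$, the spectrum $N_i=x\,\tilde n_i(t,x\varepsilon)$, and
\begin{equation}\label{eq:xi}
\xi(z)=\int_0^z\frac{(1+z')^3\,dz'}{H(z')/H_0},\qquad q(\xi)=\frac{F(z)}{H_0\,x^{\gamma+3}} .
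\end{equation}
Using $d\xi=-H_0x^4dt$, \Cref{eq:boltz} becomes
\begin{equation}\label{eq:frag}
-\frac{\partial N_i}{\partial\xi}=c_iS-p_i\kappa\varepsilon N_i+p_iR ,
\end{equation}
with
\begin{equation}\label{eq:SRC}
S=q(\xi)\,\varepsilon^{-\gamma}\,\mathbf 1_{x\varepsilon<E_{\max}},\qquad
R=\int_\varepsilon^\infty\frac{d\varepsilon'}{\varepsilon'}f\!\left(\frac{\varepsilon}{\varepsilon'}\right)C(\varepsilon'),\qquad
C=\kappa\varepsilon\sum_jp_jN_j .
\end{equation}
This is a four-species version of the fragmentation equation \cite{Ziff}. Its physical solution is the sum over the number of scatterings, and every term of that sum is non-negative. The flux of flavor $\ell$ at Earth is $\Phi_\ell(E)=\sum_i|U_{\ell i}|^2N_i(0,E)/4\pi$.

Our only assumption on the evolution is that \emph{$q$ is bounded, integrable and non-increasing}. The last condition reads
\begin{equation}\label{eq:assume}
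\frac{d\ln F}{d\ln(1+z)}\le\gamma+3 .
\end{equation}
For $\gamma=2$ it admits evolution as fast as $(1+z)^5$. The star-formation rate grows as $(1+z)^{3.4}$ \cite{Yuksel}.

\subsection{Maximal steepening}\label{sec:steep}

\emph{Let $\gamma>2$ and $E_{\max}=\infty$. For any mixing, $E^{\gamma+1}N_i(0,E)$ is a non-decreasing function of $E$, and}
\begin{equation}\label{eq:limit}
\lim_{E\to\infty}E^{\gamma+1}N_i(0,E)=\frac{q(0^+)}{\kappa}\left[\frac{c_i}{p_i}+\frac{Z}{1-Z}\right],\qquad
Z=\frac{12}5\left[\frac1\gamma-\frac1{\gamma+1}+\frac1{\gamma+2}\right].
\end{equation}
Thus, within the contact regime, the index of every flavor is at most $\gamma+1$ at all energies, and this value is approached asymptotically. Here $Z=\int_0^1y^{\gamma-1}f\,dy$ is the spectrum-weighted moment of cascade theory \cite{Gaisser}. By \Cref{eq:f}, $Z<1$ for $\gamma>2$.

To prove this, consider a burst $c_i\varepsilon^{-\gamma}$ that has crossed a column $\xi$. By scale invariance its spectrum is $\varepsilon^{-\gamma}K_i(v)$, with $v=\kappa\varepsilon\xi$. Write $K_i=\sum_nK_i^{(n)}$, where $n$ counts scatterings. Then $K_i^{(0)}=c_ie^{-p_iv}$, and \Cref{eq:frag} gives
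\begin{equation}
K_i^{(n+1)}(v)=p_i\int_0^vdv'\,e^{-p_i(v-v')}\int_0^1dy\,y^{\gamma-2}f(y)\sum_jp_jK_j^{(n)}(v'/y)\ \ge0 .
\end{equation}
The integrals $I_i^{(n)}=\int_0^\infty K_i^{(n)}dv$ therefore satisfy $I_i^{(0)}=c_i/p_i$ and $I_i^{(n+1)}=Z\sum_jp_jI_j^{(n)}$. Since $\sum c_j=\sum p_j=1$, we have $I_i^{(n)}=Z^n$ for $n\ge1$. Adding the bursts from all epochs,
\begin{equation}
E^{\gamma+1}N_i(0,E)=\frac1\kappa\int_0^\infty dv\;q\!\left(\frac v{\kappa E}\right)K_i(v).
\end{equation}
The integrand is non-decreasing in $E$, because $q$ is non-increasing. Monotone convergence gives \Cref{eq:limit}.

\subsection{Bound on regeneration}\label{sec:regen}

Without regeneration, the solution at Earth is $c_iA_i$, where
\begin{equation}\label{eq:A}
A_i(E)=\int_0^\infty d\xi\;S(\xi,E)\,e^{-p_i\kappa E\xi}.
\end{equation}
It is not obvious that this is accurate, even for small mixing. The daughters are mostly $\nu_4$, which rescatter about $1/p$ times faster than their parents, and each collision can return energy to the visible states. Moreover, this feedback must be compared with a strongly attenuated flux.

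\emph{For any $\gamma$, any mixing and any $E<E_{\max}<\infty$,}
\begin{equation}\label{eq:bound}
c_iA_i\ \le\ N_i(0,E)\ \le\ \left[c_i+\frac{12}5\,p_i\,\Lambda(E)\right]A_i,\qquad \Lambda(E)=\int_1^{E_{\max}/E}u^{1-\gamma}\,du .
\end{equation}

The proof has three steps. First, the collision terms in \Cref{eq:frag} do not depend on $\xi$. The solution is therefore $N(\xi)=\int_0^\infty d\eta\;\mathcal P_\eta[c\,S(\xi+\eta)]$, where the propagator $\mathcal P_\eta$ through a column $\eta$ preserves positivity. Since $S$ is non-increasing in $\xi$ at each energy, so is every $N_i$.

Second, let $W=\sum_i\int_\varepsilon^\infty\varepsilon'N_i\,d\varepsilon'$ be the energy stored above $\varepsilon$. \Cref{eq:frag} and $\int_0^1yf\,dy=1$ give $-\partial_\xi W=Q-J$, where
\begin{equation}
Q=\int_\varepsilon^\infty\varepsilon'S\,d\varepsilon',\qquad
J=\int_\varepsilon^\infty d\varepsilon'\,\varepsilon'C(\varepsilon')\int_0^{\varepsilon/\varepsilon'}yf(y)\,dy .
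\end{equation}
These are the power injected above $\varepsilon$ and the power carried below $\varepsilon$ by collisions. The first step shows that $-\partial_\xi W\ge0$. Hence $J\le Q\le\varepsilon^2\Lambda(\varepsilon)S(\xi,\varepsilon)$, where the last inequality uses $x\ge1$.

Third, for $0\le y\le1$,
\begin{equation}
\frac{12}5\int_0^yy'f(y')\,dy'-y^2f(y)=\frac{12}{25}\,y^2(1-y)(1+2y)\ge0 .
\end{equation}
With $y=\varepsilon/\varepsilon'$, this implies $\varepsilon^2R=\int_\varepsilon^\infty d\varepsilon'\,\varepsilon'C\,y^2f(y)\le\frac{12}5J$. It follows that $0\le R\le\frac{12}5\Lambda S$ at every epoch. Inserting this in
\begin{equation}
N_i(0,E)=\int_0^\infty d\xi\,(c_iS+p_iR)\,e^{-p_i\kappa E\xi}
\end{equation}
proves \Cref{eq:bound}.

For $\gamma>2$ we may let $E_{\max}\to\infty$, so that $\Lambda=1/(\gamma-2)$, and compare with \Cref{eq:limit}. The product $(\gamma-2)Z/(1-Z)$ tends to $12/5$ at large $\gamma$, so no smaller constant works for all indices. As $\gamma\to2$ it tends to $60/29$, which the constant exceeds by only 16\%.

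For $p_1=p_2=p_3=p$, the all-flavor flux is $\Phi=\sum_i(1-p_i)N_i/4\pi$. Denote its value without regeneration by $\Phi^{\rm abs}$. Using $c_4\le\Theta$ and $p_4\le1-p$, \Cref{eq:bound} gives
\begin{equation}\label{eq:delta}
0\le\frac{\Phi}{\Phi^{\rm abs}}-1\le\frac{12}5\,\frac{\Theta}{1-\Theta}\left(1+\frac{A_4}{A_1}\right)\Lambda(E).
\end{equation}
For small mixing $A_4\le A_1$, so this relative error stays bounded however large the optical depth.

\subsection{Shape of the break}\label{sec:shape}

We now consider $\Phi_\ell^{\rm abs}$ for arbitrary $p_i$, at energies where the cutoff in \Cref{eq:A} plays no role. Let $\gamma_{\rm loc}=-d\ln\Phi_\ell^{\rm abs}/d\ln E$. Let $\psi(k)=k/(e^k-1)$, which decreases from 1 to 0 for $k>0$.

\emph{The local index satisfies $\gamma<\gamma_{\rm loc}<\gamma+1$. If $k(E)$ is defined by $\gamma_{\rm loc}=\gamma+1-\psi(k)$, then}
\begin{equation}\label{eq:shape}
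\frac{d\ln k}{d\ln E}\le1,\qquad\text{or equivalently}\qquad
\frac{d\gamma_{\rm loc}}{d\ln E}\le\chi(k)\equiv\psi(k)\,[k+\psi(k)-1].
\end{equation}
\emph{Equality holds at all energies if $q$ is a step function and the contributing states have equal $p_i$.}

To see this, write the non-increasing function $q$ as a positive superposition of steps. A step ending at $\xi_1$ contributes $(1-e^{-p_i\kappa E\xi_1})/p_i\kappa$ to $E^{\gamma+1}A_i$. Therefore
\begin{equation}\label{eq:bern}
B(E)\equiv E^{\gamma+1}\Phi_\ell^{\rm abs}=\int_0^\infty(1-e^{-E\eta})\,d\mu(\eta)
\end{equation}
for a positive measure $\mu$; that is, $B$ is a Bernstein function \cite{Schilling}. By the Cauchy--Schwarz inequality, $B'=\int\eta\,e^{-E\eta}d\mu$ has a convex logarithm, which lies above its tangents. With $b=-EB''(E)/B'(E)>0$, this means
\begin{equation}
B'(E')\ge B'(E)\,e^{\,b\,(1-E'/E)} .
\end{equation}
We integrate over $0<E'<E$ and use $B(0)=0$ to obtain $0<D\le\psi(b)<1$, where $D=EB'/B$. Since $\gamma_{\rm loc}=\gamma+1-D$, the first claim follows. Also $\psi(k)=D\le\psi(b)$, so $b\le k$. Differentiating $D$,
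\begin{equation}
\frac{d\gamma_{\rm loc}}{d\ln E}=D\,(b+D-1)\le\chi(k).
\end{equation}
The two forms of \Cref{eq:shape} are equivalent because $\chi=-k\psi'$. If $\mu$ is concentrated at one point, then $b=k=E\eta$ and equality holds.

The function $\chi$ has the maximum value 0.413, at $k\simeq1.86$. For the curvature defined in \Cref{eq:lp}, we conclude that
\begin{equation}\label{eq:betamax}
\beta_{\rm LP}=\frac{\ln10}{2}\,\frac{d\gamma_{\rm loc}}{d\ln E}<0.48 .
\end{equation}
Furthermore, $\psi(0.207)=0.9$ and $\psi(3.615)=0.1$. The index therefore needs at least a factor of 17 in energy to rise from $\gamma+0.1$ to $\gamma+0.9$.

\section{Searching for curvature in the spectrum}\label{sec:results}

We set $\gamma=2$ and take equal $p_i$ for the three active states. The direct contribution of $\nu_4$ is at most of order $\Theta^2$, and the cutoff is immaterial at the energies considered. Then
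\begin{equation}\label{eq:T}
\Phi^{\rm abs}\propto E^{-2}\,T(E),\qquad T(E)=\frac{\int q(\xi)\,e^{-\xi E/E_*}d\xi}{\int q(\xi)\,d\xi}.
\end{equation}
For a flat universe with $\Omega_m=0.3$, \Cref{eq:xi} gives $\xi=0.87$, 2.64, 5.45, 9.4 and 21 at $z=0.5$, 1, 1.5, 2 and 3. We use three evolutions $F\propto x^5q$ for which $T$ is elementary. Below, $u=E/E_*$ and $F(0)=1$.

\emph{Model A} has $q\propto0.9\,e^{-\xi/1.7}+0.1\,e^{-\xi/8.5}$ and imitates star formation. It gives $F=4.8$, 8.4, 8.9 and 8.6 at $z=0.5$, 1, 2 and 3, where the fit of Ref.~\cite{Yuksel} gives 4.0, 9.8, 9.3 and 8.5. \emph{Model B} has $q\propto e^{-\xi/3}$, and peaks at $z\simeq1.4$ with $F\simeq16$. \emph{Model C} is a strongly evolving population with $F=(1+z)^5$ up to $z=1.5$ and no sources beyond. The transmissions are
\begin{equation}\label{eq:ABC}
T_A=\frac1{2.38}\left[\frac{1.53}{1+1.7u}+\frac{0.85}{1+8.5u}\right],\qquad
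T_B=\frac1{1+3u},\qquad
T_C=\frac{1-e^{-5.45u}}{5.45u}.
\end{equation}
To compare with \Cref{eq:data}, we take the log-parabola through the model flux at 10\,TeV, 100\,TeV and 1\,PeV. With the transmissions at these energies denoted by $T_-$, $T_0$ and $T_+$,
\begin{equation}\label{eq:three}
\alpha_{\rm LP}=2+\frac12\log_{10}\frac{T_-}{T_+},\qquad
\beta_{\rm LP}=\frac12\log_{10}\frac{T_0^2}{T_-T_+}.
\end{equation}
The results are listed in \Cref{tab:lp}.

For the benchmark with Model B, $A_4/A_1<0.015$ above 5\,TeV. \Cref{eq:delta} then limits regeneration to 5.9\% at 5\,TeV, 3.7\% at 100\,TeV and 2.0\% at 1\,PeV. This can move $\alpha_{\rm LP}$ and $\beta_{\rm LP}$ by less than 0.02.

\begin{table}[t]
\caption{\label{tab:lp}Slope and curvature at Earth for $E^{-2}$ sources, from \Cref{eq:ABC,eq:three}, and the IceCube measurements \cite{IC1}.}
\centering
\begin{tabular}{c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
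\toprule
&$E_*$ [TeV]&$T_-$&$T_0$&$T_+$&$\alpha_{\rm LP}$&$\beta_{\rm LP}$\\
\midrule
Model A&150&0.805&0.355&0.0583&2.57&0.21\\
Model B&200&0.870&0.400&0.0625&2.57&0.23\\
Model C&285&0.910&0.446&0.0523&2.62&0.31\\
\midrule
CF&&&&&$2.57^{+0.06}_{-0.05}$&$0.23^{+0.10}_{-0.07}$\\
MESE&&&&&$2.67^{+0.13}_{-0.06}$&$0.36^{+0.10}_{-0.08}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Northern Tracks and Cascades Analysis}

In Models A and B we choose $E_*$ to match the CF slope. No shape parameter then remains, and the resulting curvatures, 0.21 and 0.23, agree with the measurement.

Model B gives \Cref{eq:main}, which we compare with the CF log-parabola in \Cref{tab:ratio}. The agreement also holds between the tabulated points. The decimal logarithm of the ratio of the two fluxes has the second derivative $0.46-3u\ln10/(1+3u)^2$ with respect to $\log_{10}E$. This has two zeros, so the ratio has at most three stationary points. They lie near 13, 55 and 450\,TeV, where the ratio is 0.991, 1.010 and 0.953. The two fluxes thus differ by less than 5\% everywhere between 5\,TeV and 1.5\,PeV. The error on the measured normalization is about 8\% \cite{IC1}.

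Expected counts are integrals of the flux against a non-negative response. The contributions of this energy range to any bin, for tracks or cascades, therefore also agree within 5\%, up to the regeneration correction above. This statement needs no model of the detector. At higher energies our flux exceeds the log-parabola, by 20\% at 3\,PeV, where events are scarce.

We have not evaluated the IceCube likelihood, and we do not assign its improvement of 16.4 units to our flux. The Northern Tracks enter only through the joint fit, and we make no claim to reproduce their stand-alone SPL index.

\begin{table}[t]
\caption{\label{tab:ratio}$E^2\Phi$ normalized at 100\,TeV, for Model B and for the best-fit CF log-parabola.}
\centering
\begin{tabular}{l@{\quad}*{9}{c@{\quad}}}
\toprule
$E$ [TeV]&5&10&30&100&300&500&1000&1500&3000\\
\midrule
Model B&2.326&2.174&1.724&1&0.455&0.294&0.156&0.106&0.054\\
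CF&2.251&2.188&1.719&1&0.474&0.308&0.158&0.103&0.045\\
Ratio&1.03&0.99&1.00&1&0.96&0.95&0.99&1.04&1.20\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Starting Events Analysis}

In Model B, the mean index between 60\,TeV and 2\,PeV is $2+\ln(31/1.9)/\ln(33.3)=2.80$. This lies within the HESE interval $2.87^{+0.20}_{-0.19}$, although the sources have index 2.

MESE prefers more curvature than the CF. Models A and B fall below its value by 1.9 and 1.6 times the quoted error. Model C lies inside the quoted intervals of both analyses, for the slope as well as the curvature. The two analyses share events, so we do not combine them.

\subsection{Range of the source index}

We now release $\gamma$ and the evolution, keeping the mixing small. By \Cref{sec:shape}, the mean index over any energy interval lies between $\gamma$ and $\gamma+1$. The mean indices of a log-parabola in the decades below and above 100\,TeV are $\alpha_{\rm LP}\mp\beta_{\rm LP}$. The central values in \Cref{eq:data} then require
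\begin{equation}
1.80\le\gamma\le2.34\quad\text{(CF)},\qquad 2.03\le\gamma\le2.31\quad\text{(MESE)},
\end{equation}
with errors of order 0.1 on each end.

For the broken power law, the indices below and above the break are $1.31^{+0.50}_{-1.21}$ and $2.74^{+0.06}_{-0.07}$ for the CF, and $1.72^{+0.26}_{-0.35}$ and $2.84^{+0.11}_{-0.09}$ for MESE \cite{IC1}. Letting each vary within its interval gives the necessary conditions $1.67\le\gamma\le1.81$ and $1.75\le\gamma\le1.98$. The two parametrizations together point to $1.7\lesssim\gamma\lesssim2.3$. This is a consistency range and not a confidence interval. Seeing the transition is what limits the degeneracy between attenuation and source index found in Ref.~\cite{Esteban26}.

IceCube favors the broken power law over the log-parabola, with $p$-values of 0.018 (CF) and 0.008 (MESE) \cite{IC1}. A true kink is forbidden by \Cref{eq:shape}. If future data establish one, or a change of index larger than one, the small-mixing mechanism is excluded as the sole origin of the break for every evolution satisfying \Cref{eq:assume}.

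\subsection{Forecast for individual sources}

A break produced inside similar sources moves with redshift as $1/(1+z)$. Here, instead, a source at redshift $z$ is attenuated by $e^{-E/E_{\rm cut}}$, with
\begin{equation}
E_{\rm cut}(z)=\frac{E_*}{\xi(z)} .
\end{equation}
This is the horizon of Ref.~\cite{Cherry}, with its scale now fixed by the diffuse spectrum. For $E_*=200$\,TeV, the cutoff is 76\,TeV at $z=1$ and 21\,TeV at $z=2$. In Model B, sources beyond $z=1$ supply 41\% of the flux at low energies, 11\% at 100\,TeV and 0.8\% at 300\,TeV.

The TeV emission of NGC~1068 is unaffected. For TXS~0506+056, $z=0.34$ and $\xi=0.50$, so a 290\,TeV neutrino \cite{TXS} survives with probability close to one half. In contrast, the survival probability of a PeV neutrino from $z=1$ is $e^{-13}$, and a secure association of that kind would refute the benchmark. The mean free path falls to about 90\,Mpc at 10\,PeV. The ultra-high-energy KM3NeT event \cite{KM3} would thus need a separate and nearby source.

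The unattenuated all-flavor flux in Model B is $E^2\Phi\simeq1.6\times10^{-7}\,{\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}$. This is 2.7 times the Waxman--Bahcall value on which the stronger limits of Ref.~\cite{Esteban26} rest, so our scenario requires sources that evade that bound. The measured flux at 30\,TeV already exceeds it by a factor of 1.8. Our loss rate, $7\times10^{-48}\,E$ today, is about three orders of magnitude below their limit from the total energy budget.

\section{Summary and outlook}\label{sec:summary}

We have studied the scattering of astrophysical neutrinos on a cosmic sterile-neutrino background below the mediator resonance. In this regime, cosmological transport reduces exactly to a fragmentation equation. For any evolution no faster than $(1+z)^{\gamma+3}$, we derived the maximal steepening including regeneration, a bound on the regenerated flux at every energy, and a sharp limit on the curvature due to absorption.

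These results show that the interaction used in Ref.~\cite{CP} to lower the source index to 2.60 can accommodate the value 2. It does so with a mixing almost 200 times smaller, and it reproduces the curvature measured jointly with Northern Tracks and cascades.

This agreement is not evidence for a sterile background, since the sources themselves can also produce a break. Two calculations remain: an event-level fit of \Cref{eq:T}, and a cosmological analysis of the benchmark that includes its relic abundance. Experimentally, the sharpness of the break and the redshifts of identified sources can each rule the scenario out.

\newpage
\section*{Appendix A}

Here we derive \Cref{eq:rate,eq:f} and estimate the error of the contact approximation. The amplitude for $\nu_i\nu_j\to\nu_k\nu_l$ is the sterile amplitude times one element of $U$ for each leg. Its square therefore carries the factor $p_ip_jp_kp_l$, which we leave implicit.

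Let $s=2m_jE$ and $w=s/M_X^2$. Let $y$ be the energy fraction of an outgoing neutrino with the helicity of the projectile, so that the other Mandelstam variables are $t=-s(1-y)$ and $u=-sy$. For equal and opposite helicities,
\begin{align}
|\mathcal M_{\nu\nu}|^2&=4G^2s^2\left[\frac1{1+w(1-y)}+\frac1{1+wy}\right]^2,\\
|\mathcal M_{\nu\bar\nu}|^2&=4G^2s^2y^2\left[\frac1{1+w(1-y)}+\frac1{1-w}\right]^2 .
\end{align}
The cross sections are $d\sigma/dy=|\mathcal M|^2/16\pi s$, with a symmetry factor $1/2$ in the first case. For $w\to0$,
\begin{equation}
\frac{d\sigma_{\nu\nu}}{dy}=\frac{G^2s}{2\pi},\qquad\frac{d\sigma_{\nu\bar\nu}}{dy}=\frac{G^2s}{\pi}\,y^2 .
\end{equation}
An unpolarized Majorana target presents the two helicities with equal probability, so the mean cross section is $\bar\sigma=5G^2s/12\pi$. Multiplying by $p_ip_jn_j(1+z)^3$ and summing over $j$ gives \Cref{eq:rate}. Counting both daughters gives $\bar\sigma f(y)=(G^2s/2\pi)[1+y^2+(1-y)^2]$, which is \Cref{eq:f}.

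At finite $w$, the two cross sections are multiplied by $1-w+\frac{11}{12}w^2$ and $1+\frac34w+\frac54w^2$, up to $O(w^3)$. Their weights in $\bar\sigma$ are $3/5$ and $2/5$, so that
\begin{equation}
\bar\sigma=\frac{5G^2s}{12\pi}\left[1-\frac3{10}w+\frac{21}{20}w^2+O(w^3)\right].
\end{equation}
In the benchmark, $\nu_4$ supplies more than 99\% of the rate, and $w<0.25$ for all $E<E_{\max}$. The scattering rate thus departs from the contact form by about 2\% at most. The daughter spectrum changes at order $w$, but it enters only through regeneration, which is itself a few-percent effect. The results of \Cref{sec:steep,sec:regen,sec:shape} are exact for the contact interaction. The finite-mass terms, and loop corrections with expansion parameter $g_X^2/16\pi^2\simeq0.03$, are estimated corrections to them.

\end{document}
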